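# A short proof of Pegden's theorem on dense triangle-free critical graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pegden constructed triangle-free $k$-critical graphs with $(\frac14-o(1))n^2$ edges for every $k\ge6$, and obtained the constants $\frac1{16}$ and $\frac4{31}$ for $k=4,5$. We give a shorter, explicit proof. It rests on an operation that preserves criticality, raises the chromatic number by one, and multiplies an independent set by any desired factor. Triangles are ignored until the end, when Hajós sums remove them. The method also proves Pegden's theorem on larger odd girth, with better constants for $k=4,5$, and this answers one of his questions.

## 1. Introduction

A graph is *$k$-critical* if it has chromatic number $k$ and every proper subgraph is $(k-1)$-colourable. Our graphs have no isolated vertices, so it suffices to check deletions of single edges. For $\ell\ge3$, let $c_{\ell,k}$ be the supremum of those $c$ for which infinitely many $k$-critical graphs have no odd cycle of length at most $\ell$ and have more than $cn^2$ edges, where $n$ is the number of vertices. Mantel's theorem gives $c_{\ell,k}\le\frac14$.

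### Known results

For odd $m\ge5$, *Toft's graph* $T_m$ consists of two independent $m$-sets, completely joined to each other and each matched to its own $m$-cycle. It is triangle-free and 4-critical, with $4m$ vertices and $m^2+4m$ edges [7]. We reprove its criticality in Section 5. Pegden's main theorem is the following.

**Theorem 1** (Pegden [6, Theorem 1.3]). *There is a recursively constructed family of triangle-free critical graphs, with edge density bounded away from zero, that contains infinitely many $k$-chromatic graphs for each $k\ge4$. Moreover,*
$$c_{3,4}\ge\tfrac1{16},\qquad c_{3,5}\ge\tfrac4{31},\qquad c_{3,k}=\tfrac14\quad(k\ge6).$$

By a second, nonconstructive argument, Pegden [6, Theorem 1.4] showed for $\ell\ge5$ that
$$c_{\ell,4}\ge\tfrac1{(\ell+1)^2},\qquad c_{\ell,5}\ge\tfrac1{2(\ell+1)},\qquad c_{\ell,k}=\tfrac14\quad(k\ge6).$$
He also obtained $c_{5,5}\ge\frac3{35}$, and asked whether $c_{\ell,4}\to0$ as $\ell\to\infty$ [6, Question 4.1].

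I know of no other proofs of these theorems. The constants $\frac1{16}$ and $\frac4{31}$ match Toft's bounds for unrestricted critical graphs, which Luo, Ma and Yang [4] report as the best known.

### What is new

Pegden forces about $k/2$ colours onto each side of a complete bipartite graph, using products of triangle-free critical graphs of decreasing chromatic numbers. This requires a three-part inductive lemma on the numbers of colours, and a lemma on arithmetic progressions to balance the sides. Larger odd girth requires a further construction, Stiebitz's topological theorem on generalized Mycielski graphs, and a deletion argument.

Our proof needs none of these steps. It has two main ingredients.

1. An operation from $q$-critical to $(q+1)$-critical graphs (Lemma 3). Its proof follows a single colour class. It multiplies either side of Toft's graph by any integer, so balancing is automatic.
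2. The observation that $o(n)$ edges responsible for the short odd cycles can be repaired afterwards without affecting the density (Lemma 4).

For $k\ge6$ this treats all $\ell$ at once. Sections 2–5 prove Theorem 1. Section 6, which is not needed for Theorem 1, improves the remaining odd-girth bounds and answers Pegden's question in the negative.

**Theorem 2.** *For every $\ell\ge3$ we have $c_{\ell,4}\ge\frac1{16}$, $c_{\ell,5}\ge\frac18$, and $c_{\ell,k}=\frac14$ for $k\ge6$.*

We keep Toft's idea of placing the edges in one complete bipartite graph. We also keep Pegden's idea, in the tradition of Zykov [8], of making its sides Cartesian products so that they contain almost all vertices.

### Standard facts

Apart from Mantel's theorem, we use two textbook facts.

* The *cone* over a $q$-critical graph, obtained by adding a vertex joined to all others, is $(q+1)$-critical. Let $W_q(s)$ be obtained from the cycle $C_{2s+1}$ by taking cones $q-3$ times. It is $q$-critical and has an independent set of size $s$. For fixed $q$ it has $O(s)$ vertices and edges.
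* For all $k\ge4$ and $\ell\ge3$ there is a $k$-critical graph $H_{k,\ell}$ with no cycle of length at most $\ell$. For $\ell=3$, which is all that Theorem 1 needs, take Mycielski's graph [5]. In general, take a $k$-critical subgraph of a graph of large girth and chromatic number [2].

Only one fixed graph $H_{k,\ell}$ is needed, and its size and density are irrelevant. Throughout, $k$ and $\ell$ are fixed and $m\to\infty$ through odd integers.

## 2. Multiplying an independent set

**Lemma 3.** *Let $q\ge3$. Let $G$ and $T$ be disjoint $q$-critical graphs, with nonempty independent sets $A\subseteq V(G)$ and $X\subseteq V(T)$. Form $G'$ from $G\cup T$ as follows.*

1. *Replace each $a\in A$ by copies $(a,x)$, $x\in X$, each having the neighbours of $a$.*
2. *Join each $(a,x)$ to $x$.*
3. *Add a vertex $z$ joined to all vertices of $G-A$ and $T-X$.*

*Then $G'$ is $(q+1)$-critical.*

*Proof.* For $x\in X$, let $G_x$ be the copy of $G$ induced by $V(G-A)\cup(A\times\{x\})$. Let $G^*$ be the union of the $G_x$.

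Suppose that $G'$ has a $q$-colouring, and call the colour of $z$ red. As $T$ needs all $q$ colours, it has a red vertex $x$, necessarily in $X$. Every vertex of $G_x$ is adjacent to $z$ or to $x$. So $G_x$ is coloured without red, which is impossible.

Now let $e$ be an edge of $G'$. To $q$-colour $G'-e$, choose a row of the table that covers $e$, and colour the independent set $R$ red. The symbol $\sqcup$ denotes a disjoint union with no edges between the two parts.

| The edge $e$ | $R$ | $G'-R$ |
|---|---|---|
| lies in $T$, or joins $z$ to $T$ | $\{z\}\cup(A\times X)$ | $T\sqcup(G-A)$ |
| lies in $G_x$, or joins $x$ to $G_x$ | $\{z,x\}\cup(A\times(X\setminus\{x\}))$ | $G_x\sqcup(T-x)$ |
| joins $z$ to $G-A$ | $\{z\}\cup X$ | $G^*\sqcup(T-X)$ |

The second part of $G'-R$ is a proper subgraph of $G$ or $T$, so it can be coloured with the other $q-1$ colours. If $e$ lies in the first part, then that part is $T$ or $G_x$, and it too is $(q-1)$-colourable once $e$ is deleted.

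Otherwise $e$ joins $R$ to a vertex $v$ of the first part, and it is the only edge from $v$ to $R$. Colour $v$ red as well. What remains of the first part is $T-v$, $G_x-v$ or $G^*-v$, and is $(q-1)$-colourable. In the last case, colour $G-v$ and give every copy of $a$ the colour of $a$. ∎

## 3. Removing short odd cycles

We recall Hajós's construction [3]. Take disjoint $k$-critical graphs $G$ and $H$, with edges $uv$ and $u'v'$ respectively. Delete these edges, identify $u$ with $u'$, and add the edge $vv'$.

This *Hajós sum* is $k$-critical. Indeed, every $(k-1)$-colouring of $G-uv$ gives $u$ and $v$ the same colour, and likewise for $H-u'v'$. So the sum has no $(k-1)$-colouring, but has one after $vv'$ is deleted. If another edge $e$ is deleted, say from $G$, combine $(k-1)$-colourings of $G-e$ and $H-u'v'$ that agree at $u=u'$.

**Lemma 4.** *Let $G$ be $k$-critical, and let $F$ be a set of edges such that $G-F$ has no odd cycle of length at most $\ell$. Then there is a $k$-critical graph that contains $G-F$, has no odd cycle of length at most $\ell$, and has only $O(|F|)$ additional vertices.*

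*Proof.* At each edge $uv\in F$ in turn, take the Hajós sum with a new copy $H$ of $H_{k,\ell}$. Consider a cycle of the result that is not contained in $G-F$. If it lies in one of the graphs $H-u'v'$, it is longer than $\ell$. Otherwise it contains an edge $vv'$ and a path from $v'$ to $u'$ in the corresponding $H-u'v'$. This path forms a cycle of $H$ with $u'v'$, so it has at least $\ell$ edges. Again our cycle is longer than $\ell$. ∎

## 4. The case $k\ge6$, for every $\ell$

Toft's graph $T_m$ has two completely joined independent sets $A$ and $B$ such that

> (∗) no vertex has neighbours in both $A$ and $B$, and deleting $A\cup B$ leaves $O(m)$ vertices and edges.

Given a $q$-critical graph with such sets, apply Lemma 3 with $T=W_q(s)$ and $|X|=s\le m$. The independent sets $A\times X$ and $B$ are completely joined, and they again satisfy (∗). This is because $z$ has no neighbour in $A\times X$, the vertices of $T$ have none in $B$, and only $O(m)$ new vertices and edges avoid both sets. So we can raise the chromatic number by one while multiplying $|A|$, or symmetrically $|B|$, by $s$.

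Start from $T_m$. Multiply $|A|$ by $m$, then multiply $|B|$ by $m$, and then take $k-6$ further steps with $s=1$. The result is a $k$-critical graph $G$ satisfying (∗), with $|A|=|B|=m^2$.

Let $F$ consist of the $O(m)$ edges that avoid $A\cup B$. Every other edge joins a vertex with a neighbour in $A$ to a vertex with a neighbour in $B$. Hence $G-F$ is bipartite by (∗). Lemma 4 now gives a $k$-critical graph with no odd cycle of length at most $\ell$, with $2m^2+O(m)$ vertices and at least $m^4$ edges. Thus $c_{\ell,k}=\frac14$. ∎

## 5. The cases $k=4,5$

Call two adjacent vertices *twins* if their other neighbours are the same. The next lemma is the mechanism behind Toft's graph, and we claim no novelty for it.

**Lemma 5.** *Let $k\ge4$, and let $G$ and $H$ be disjoint $k$-critical graphs. Let $u,v$ be twins in $G$ with set of common neighbours $N$, and let $h\in V(H)$. Delete $u$, $v$ and $h$. For each neighbour $x$ of $h$, add a vertex $b_x$ joined to $x$ and to all of $N$. The resulting graph is $k$-critical.*

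We call this *replacing the twins by $(H,h)$*, and write $B$ for the set of new vertices.

*Proof.* All colourings here use $k-1$ colours. Suppose that the new graph has a colouring. If $B$ is monochromatic, giving its colour to $h$ yields a colouring of $H$. Otherwise, giving two of its colours to $u$ and $v$ yields a colouring of $G$. Both are impossible.

Now delete an edge $e$.

* If $e$ lies in $G-u-v$, colour $G-e$ and $H-h$. Give each $b_x$ the colour of $u$ or of $v$, avoiding the colour of $x$.
* If $e$ lies in $H-h$ or $e=b_xx$, colour $H-e$ or $H-hx$ respectively. Colour $G-uv$ so that $u$ and $v$ have the colour of $h$, and give this colour to all of $B$.
* If $e=b_xw$ with $w\in N$, colour $G-uw$. Colour $H-hx$ so that $h$ and $x$ have the colour of $v$. Give $b_x$ the colour of $u$, and the rest of $B$ the colour of $v$. ∎

**The case $k=4$.** The graph $K_4$ consists of two pairs of twins. For odd $r\ge3$, replace one pair by $(H,h)$, where $H$ is the cone over $C_r$ and $h$ is its apex. We get a 4-critical graph $L_r$, in which an independent $r$-set is matched to an $r$-cycle and joined to the remaining twins. Replacing these twins in the same way gives Toft's graph. So $T_m$ is 4-critical, and $c_{3,4}\ge\frac1{16}$.

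**The case $k=5$.** Apply Lemma 3 to $L_r$ and this independent $r$-set, with $T=W_4(s)$ and $|X|=s$. The resulting 5-critical graph $P(r,s)$ consists of

* an independent set $A$ of size $rs$;
* a set $U$ spanning $O(r+s)$ vertices and edges, and containing the vertex $z$, which has no neighbour in $A$;
* a pair of twins whose set of common neighbours is $A\cup\{z\}$.

In $P(3m,5m)$, replace the twins by $(H,h)$, where $H$ is the cone over Toft's graph $T_{2m^2+1}$ and $h$ is its apex. The new set $B$ has $8m^2+4$ vertices. It is matched to $T_{2m^2+1}$ and completely joined to $A\cup\{z\}$. (The limiting ratio $|A|:|B|=15:8$ is the one used in [6].)

Let $F$ consist of the $O(m)$ edges inside $U$. Deleting $F$ leaves a bipartite graph, with $A\cup\{z\}$ as one side, joined by a matching to the triangle-free graph $T_{2m^2+1}$. This contains no triangle. Lemma 4 therefore gives a triangle-free 5-critical graph with $31m^2+O(m)$ vertices and at least
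$$15m^2\cdot8m^2+(2m^2)^2=124m^4$$
edges. Hence $c_{3,5}\ge124/31^2=\frac4{31}$.

For $\ell=3$, every graph above is built by explicit operations, and we never pass to an unspecified subgraph. Taking all sufficiently large odd $m$ for each $k\ge4$ gives a single family whose members have more than $n^2/17$ edges. This completes the proof of Theorem 1. ∎

## 6. Larger odd girth for $k=4,5$

To prove the rest of Theorem 2, we apply Lemma 5 with a graph in which almost all vertices are independent neighbours of $h$. Critical graphs with such large independent sets go back to Brown and Moon [1].

Take disjoint $m$-cycles $C$ and $D$, a new neighbour $d'$ for each $d\in D$, and a further vertex $h$. For each $c\in C$ and $d\in D$, add a vertex $y_{cd}$ adjacent to $c$, $d'$ and $h$. Call this graph $J$, and let $Y$ be the set of the $m^2$ vertices $y_{cd}$.

**Lemma 6.** *The graph $J$ is 4-critical.*

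*Proof.* Suppose that $J$ has a 3-colouring, with $h$ coloured 1. Each odd cycle uses all three colours. So some $d\in D$ has colour 1, and $d'$ has colour 2, say. Some $c\in C$ has colour 3, and then no colour is left for $y_{cd}$.

Now fix any $c\in C$ and $d\in D$, and colour $J-Y$ as follows. Give colour 1 to $h$ and $d$, and colours 2 and 3 to the path $D-d$. Give colour 2 to $d'$, and colour 1 to the other primed vertices. Give colour 3 to $c$, and colours 1 and 2 to the path $C-c$. The only vertex of $Y$ that sees three colours is $y_{cd}$.

* If an edge at $y_{cd}$ is deleted, change nothing.
* If an edge of $C$ at $c$ is deleted, recolour $c$ with 1 or 2.
* If $dd'$ is deleted, recolour $d'$ with 1.
* If an edge of $D$ at $d$ is deleted, recolour $d$ with 2 or 3, and $d'$ with 1.

In each case every vertex of $Y$ now sees at most two colours, so the colouring extends. As $c$ and $d$ vary, these cases cover all edges. ∎

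*Proof of Theorem 2.* Section 4 covers $k\ge6$. Put $Z=V(J)\setminus(Y\cup\{h\})$. This set spans $O(m)$ vertices and edges.

For $k=4$, replace both pairs of twins in $K_4$ by copies of $(J,h)$. The vertices fall into six classes
$$Z_1,\ Y_1,\ B_1,\ B_2,\ Y_2,\ Z_2,$$
with $B_1$ completely joined to $B_2$. Apart from the $O(m)$ edges inside $Z_1$ and $Z_2$, all edges join consecutive classes, and so form a bipartite graph. Lemma 4 gives a 4-critical graph with no odd cycle of length at most $\ell$, with $4m^2+O(m)$ vertices and at least $m^4$ edges. Hence $c_{\ell,4}\ge\frac1{16}$.

For $k=5$, let $H$ be the cone over $J$, with apex $w$. Replace the twins of $P(m,2m)$ by $(H,h)$. The vertices fall into five classes
$$U\setminus\{z\},\quad A\cup\{z\},\quad B,\quad Y,\quad Z\cup\{w\},$$
where $|A|=2m^2$, $|B|=m^2+1$ and $|Y|=m^2$. All edges join consecutive classes, except for $b_ww$ and the $O(m)$ edges inside $U$ or inside $Z\cup\{w\}$. Lemma 4 gives a 5-critical graph with no odd cycle of length at most $\ell$, with $4m^2+O(m)$ vertices and at least $2m^4$ edges. Hence $c_{\ell,5}\ge\frac18$. ∎
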